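\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]{\renewcommand{\restatedname}{#1 \ref{#2}}\begin{restatedinner}}{\end{restatedinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\qmax}{q_{\mathrm{max}}}
\DeclareMathOperator{\denom}{denom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
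\title[Rationals very close to a fractal]{Rationals very close to a fractal - Mahler's second question and the intrinsic Dirichlet exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how close a rational number can come to a Cantor set without belonging to it. Let $J$ be the limit set of a rational iterated function system, of dimension strictly between $0$ and $1$. We first show that for every $A$, infinitely many rationals $p/q\notin J$ lie within $\exp(-(\log q)^A)$ of $J$. In particular, the first $1$ in the ternary expansion of $p/q$ can occur later than any power of $\log q$. The proof uses carries and linear codes to lower the degree of a polynomial on the discrete cube. For a class of missing digit sets we then obtain a doubly exponentially small distance. Next, we construct rationals in $J$ whose periods exceed $\exp((\log q)^{1/3})$, which disproves a conjecture of L. Fishman and D. Simmons. In the final section we deduce that the exponent in their uniform Dirichlet type theorem is optimal whenever the contraction ratios are reciprocals of integers, whether or not these integers are multiplicatively dependent.
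\end{abstract}

\maketitle

\section{Introduction}

Among the problems which K. Mahler proposed in 1984 \cite{Mahler} are two about the ternary Cantor set $C$. He asked how closely its irrational elements can be approximated
\begin{enumerate}
\item by rationals which belong to $C$, and
\item by rationals which do not.
\end{enumerate}
These are now called the problems of intrinsic and of extrinsic approximation. This paper is about the second problem and its consequences for the first.

If $C$ is replaced by an algebraic variety defined over $\Q$, then Liouville's argument shows that a rational point of denominator $q$ in a bounded region either lies on the variety or stays at least a fixed power of $1/q$ away from it. It is natural to expect the same of $C$. Indeed, if the digits of $p/q$ behaved randomly until they began to repeat, then the digit $1$ would appear within $O(\log q)$ places or not at all. We will show that this expectation fails by a wide margin, for $C$ and for every other fractal of the following kind.

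\begin{definition}
A \emph{rational iterated function system} (\emph{rational IFS}) is a finite family of contracting similarities
\[
u_a(x) = \frac{p_a x + r_a}{q_a} \qquad (a\in E;\ p_a,r_a\in\Z,\ q_a\in\N)
\]
which satisfies the open set condition: for some nonempty open $W\subset\R$, the sets $u_a(W)$ are pairwise disjoint and contained in $W$. Its \emph{limit set} is the nonempty compact set $J$ with $J = \bigcup_a u_a(J)$, and $\delta$ denotes the Hausdorff dimension of $J$. We call the IFS \emph{proper} if $0 < \delta < 1$, and \emph{monic} if $p_a = \pm1$ for all $a$.
\end{definition}

The basic result on intrinsic approximation is due to L. Fishman and D. Simmons, and extends a theorem of R. Broderick, L. Fishman, and A. Reich \cite{BFR} on missing digit sets. In the monic case it reads as follows.

\begin{theorem*}[{\cite[Theorem 2.1]{FS1}}]
If $J$ is the limit set of a proper monic rational IFS, then there is a constant $K$ with the following property. For every $x\in J$ and every $Q\geq \qmax := \max_a q_a$, some $p/q\in J$ satisfies
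\begin{equation}
\label{dirichlet}
q\leq Q,\qquad |x - p/q| \leq \frac{K}{q(\log Q)^{1/\delta}}.
\end{equation}
\end{theorem*}

On the extrinsic side, the same authors proved that every irrational $x\in J$ has infinitely many approximants $p/q\notin J$ with $|x - p/q| = O(q^{-2})$ \cite{FS2}. In the opposite direction, J. Schleischitz \cite[\S3.2]{Schleischitz} deduced from \eqref{dirichlet} that in the monic case
\begin{equation}
\label{lowerbound}
\dist(p/q,J) > \exp(-\rho q^\delta) \quad\text{for all } p/q\notin J,
\end{equation}
where $\rho$ depends only on the IFS. He suggested that the order of extrinsic approximation might in fact be bounded, and asked whether extrinsic Liouville numbers exist \cite[Problem 1]{Schleischitz}.

Our main result is that the distance can be smaller than any quasi-polynomial function of $q$.

\begin{restated}{Theorem}{theoremmain}
Let $J$ be the limit set of a proper rational IFS, and fix $A\geq 1$. For all sufficiently large $Q$, there exists a rational $p/q\notin J$ such that
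\[
q\leq Q,\qquad \dist(p/q,J)\leq \exp\bigl(-(\log Q)^A\bigr).
\]
\end{restated}

\begin{restated}{Corollary}{corollarydigits}
For every $A\geq 1$, there are infinitely many rationals $p/q\in[0,1]\setminus C$ whose first $(\log q)^A$ ternary digits all belong to $\{0,2\}$.
\end{restated}

In the monic case these rationals are plentiful: at least $Q^{\delta - o(1)}$ of them have denominator at most $Q$ (Corollary \ref{corollarymany}). For $J = C$, this matches the number of rationals which were conjectured in \cite{BFR} to lie in $J$ itself.

For $A < 2$, Theorem \ref{theoremmain} can be proved by adding two sparse periodic expansions whose nonzero digits take a long time to collide. For $A > 2$ a different mechanism is needed (Remark \ref{remarkbarrier}). We build blocks of digits in which the individual digits are complicated functions of the position of the block, while the \emph{value} of the block is a simple one. The cancellation which makes this possible is the subject of Section \ref{sectiondegree}.

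In Section \ref{sectionadjacent} we consider $\times d$-invariant sets, i.e.\ sets of the form $\{\sum_{n\geq1} e_n d^{-n} : e_n\in E\}$ with $E\subset\{0,\ldots,d-1\}$ and $1 < \#(E) < d$. If a carry can travel arbitrarily far without producing a forbidden digit, then a direct construction gives much more.

\begin{restated}{Theorem}{theoremadjacent}
Let $J$ be a $\times d$-invariant set whose digit set contains $0$, $d-1$, and two adjacent integers. Then there exists $c > 0$ such that infinitely many rationals $p/q\notin J$ satisfy
\[
\dist(p/q,J)\leq \exp\Bigl(-\exp\bigl(c(\log q)^{1/3}(\log\log q)^{2/3}\bigr)\Bigr).
\]
\end{restated}

In Sections \ref{sectionperiods} and \ref{sectionoptimality} we return to intrinsic approximation, and to the question raised in \cite{FS1} of whether the exponent in \eqref{dirichlet} is optimal. For a height function read off from the digits, the metric theory was developed in \cite{FS1} and completed for $C$ by B. Tan, B. Wang, and J. Wu \cite{TWW}. For the usual height, the standard approach is to count the rationals in $J$. In this way S. Chow, P. Varj\'u, and H. Yu \cite{CVY} showed that for most sets with one missing digit, the intrinsic approximation exponent of almost every point is less than $2$; the expected value is $1$. Fishman and Simmons showed that the expected count for $C$ would follow from the next statement, which is predicted by the random model described above.

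\begin{conjecture*}[{\cite[Conjecture 5.6]{FS1}}]
If $K > 2/\log(3/2)$, then all but finitely many reduced fractions $p/q\in C$ have ternary period at most $K\log q$.
\end{conjecture*}

A. Rahm, N. Solomon, T. Trauthwein, and B. Weiss \cite{RSTW} verified that the period is less than $3\log_3 q$ for $3\leq q < 3^{10}$, and observed that it is $O(q^\varepsilon)$ by a theorem of J. Bourgain. Nevertheless, the conjecture is false for every $K$:

\begin{restated}{Theorem}{theoremperiods}
Let $J$ be the limit set of a proper rational IFS. There exists $c > 0$ such that infinitely many rationals $p/q\in J$ have period at least
\[
\exp\bigl(c(\log q)^{1/3}(\log\log q)^{2/3}\bigr).
\]
If the IFS is monic, then at least $Q^{\delta - o(1)}$ rationals $p/q\in J$ with $q\leq Q$ have period at least $\exp((\log Q)^{1/3})$.
\end{restated}

We approach optimality without counting. A rational which lies outside $J$ repels all of the rationals inside $J$, whatever their number and their periods. Thus Theorems \ref{theoremmain} and \ref{theoremadjacent} yield the following.

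\begin{restated}{Theorem}{theoremoptimal}
Let $J$ be the limit set of a proper rational IFS. For all $x$ in a comeager subset of $J$ and for all $\varepsilon > 0$, there are arbitrarily large $Q$ such that
\[
|x - p/q| \geq \frac{1}{q\exp((\log Q)^\varepsilon)} \quad\text{for all $p/q\in J$ with $q\leq Q$.}
\]
If $J$ is as in Theorem \textup{\ref{theoremadjacent}}, then $(\log Q)^\varepsilon$ may be replaced by $(\log\log Q)^3$.
\end{restated}

So the factor $(\log Q)^{1/\delta}$ in \eqref{dirichlet} can never be replaced by a positive power of $Q$. This holds for sets of arbitrarily small dimension, and for systems such as $\{x/3,\ (x+3)/4\}$ whose contraction ratios are multiplicatively independent.

Let us also say what we do not prove. Theorem \ref{theoremoptimal} concerns the uniform statement \eqref{dirichlet}. We do not produce a point $x\in J\setminus\Q$ for which $|x - p/q|\leq q^{-1-\varepsilon}$ has only finitely many solutions $p/q\in J$; we only confine the solutions to a very lacunary sequence of scales (Theorem \ref{theoremscales}). Nor do we close the gap between Theorem \ref{theoremmain} and \eqref{lowerbound}.

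\section{A Liouville-type construction for fractals}
\label{sectionmain}

In this section $(u_a)_{a\in E}$ is a proper rational IFS. For a word $\omega\in E^n$ we write $u_\omega = u_{\omega_1}\circ\cdots\circ u_{\omega_n}$ and $q_\omega = q_{\omega_1}\cdots q_{\omega_n}$. Concatenation is denoted by $*$. A \emph{coding} of $x\in J$ is an infinite word such that $x\in u_\omega(J)$ for each of its initial segments $\omega$. The reduced denominator of $r\in\Q$ is denoted $\denom(r)$, so that
\begin{equation}
\label{denombound}
\denom(u_\omega(r))\leq q_\omega\denom(r).
\end{equation}
By a theorem of A. Schief \cite{Schief}, the set $W$ in the open set condition can be chosen to intersect $J$. We fix such a choice.\footnote{Throughout, $X\lesssim Y$ means that $X$ is at most a constant times $Y$. The constant may depend on the IFS and on the parameter $A$.}

\begin{theorem}
\label{theoremmain}
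Let $J$ be the limit set of a proper rational IFS, and fix $A\geq 1$. For all sufficiently large $Q$, there exists a rational $p/q\notin J$ such that
\[
q\leq Q,\qquad \dist(p/q,J)\leq \exp\bigl(-(\log Q)^A\bigr).
\]
Moreover, $p/q$ can be chosen in $W$.
\end{theorem}

We first need a way of certifying that a point lies outside $J$.

\begin{observation}
\label{observationW}
Let $x\in W$ and let $\omega$ be a finite word. If $u_\omega(x)\in J$, then $x\in J$, and every coding of $u_\omega(x)$ consists of $\omega$ followed by a coding of $x$. In particular, $u_\omega(W\setminus J)\subset W\setminus J$.
\end{observation}
\begin{proof}
Since $W$ is nonempty and is mapped into itself by the IFS, we have $J\subset\overline W$. Let $\tau\neq\omega$ have the same length as $\omega$. The open set $u_\omega(W)$ is disjoint from $u_\tau(W)$, hence from its closure, and hence from $u_\tau(J)$. So a coding of $u_\omega(x)$ must begin with $\omega$, and the assertions follow since $u_\omega$ is injective.
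\end{proof}

The next lemma provides three ``digits'' in arithmetic progression, of which two are allowed and one is forbidden.

\begin{lemma}
\label{lemmathree}
There exist a compact interval $B\supset J$ and rational numbers $\lambda\in(0,1)$, $\beta$, and $\Delta\neq0$ such that the maps
\[
f_s(x) := \lambda x + \beta + s\Delta \qquad (s = 0,1,2)
\]
have the following properties:
\begin{itemize}
\item[(i)] $f_0 = u_\omega$ and $f_1 = u_\tau$ for two words $\omega,\tau$ of the same length;
\item[(ii)] $f_s(B)\subset B\cap W$ for $s = 0,1,2$;
\item[(iii)] $f_2(B)\cap J = \emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $0 < \delta < 1$, the set $J$ is perfect and nowhere dense. Let $U\subset W$ be an open interval which meets $J$. There are points $y_1 < y'$ of $J\cap U$ with $(y_1,y')\cap J = \emptyset$. As $y_1$ is not isolated in $J$, we can choose $y_0\in J\cap U$ to the left of $y_1$ and so close to it that
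\[
y_2 := 2y_1 - y_0\in(y_1,y').
\]
Choose $R > 0$ with $J\subset[-R,R]$, and let $B = [-4R,4R]$.

Let $\eta$ and $\theta$ be the initial segments of length $n$ of codings of $y_0$ and $y_1$, respectively, and let
\[
\omega = \eta*\eta*\theta*\theta,\qquad \tau = \theta*\theta*\eta*\eta.
\]
The maps $u_\omega$ and $u_\tau$ have the same slope $\lambda > 0$, so (i) defines rational numbers $\beta$ and $\Delta$. As $n\to\infty$ we have $\lambda\to0$, while $u_\omega(J)\subset u_\eta(J)$ shrinks to $y_0$ and $u_\tau(J)\subset u_\theta(J)$ shrinks to $y_1$. Since $f_2 = 2f_1 - f_0$, it follows that $f_s\to y_s$ uniformly on $B$ for $s = 0,1,2$. Each $y_s$ is an interior point of $B\cap W$, and $y_2\notin J$. So for large $n$ we have (ii), (iii), and $\Delta\neq0$.
\end{proof}

For a sequence $s = (s_j)_{j\geq0}$ with entries in $\{0,1,2\}$, let
\[
\Pi(s) := \lim_{n\to\infty} f_{s_0}\circ\cdots\circ f_{s_n}(0) = \frac{\beta}{1-\lambda} + \Delta\sum_{j\geq0}s_j\lambda^j \in B.
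\]

\begin{observation}
\label{observationfirsttwo}
If the digit $2$ occurs in $s$, for the first time in position $N$, then
\[
\Pi(s)\in W\setminus J \quad\text{and}\quad \dist(\Pi(s),J)\lesssim\lambda^N.
\]
\end{observation}
\begin{proof}
By Lemma \ref{lemmathree}(i), $f_{s_0}\circ\cdots\circ f_{s_{N-1}} = u_\eta$ for some word $\eta$. Thus $\Pi(s) = u_\eta(x)$ with $x\in f_2(B)\subset W\setminus J$, and Observation \ref{observationW} gives the first assertion. The second holds because the interval $u_\eta(B)$ contains both $\Pi(s)$ and $u_\eta(J)\subset J$.
\end{proof}

Our task is therefore to find a sequence $s$ in which the first $2$ comes very late, although $\sum_j s_j\lambda^j$ is a rational with small denominator.

\begin{remark}
\label{remarkbarrier}
The obvious way to make the logarithm of the denominator $O(L)$ is to let $s$ be a sum of periodic sequences whose periods add up to $L$. Then $s$ satisfies a linear recurrence of order $L$, so $s_j(s_j - 1)$ satisfies one of order at most $L^2 + L$. Hence the first $2$, if there is one, occurs among the first $L^2 + L$ digits. So this method cannot give Theorem \ref{theoremmain} for any $A > 2$.
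\end{remark}

To get past this barrier, recall that every function $S:\{0,1\}^k\to\Q$ has a unique expansion
\begin{equation}
\label{multilinear}
S(z) = \sum_{I\subset\{1,\ldots,k\}} c_I z_I,\qquad z_I := \prod_{i\in I}z_i,
\end{equation}
and that each $c_I$ is an integer linear combination of values of $S$. The \emph{degree} of $S$ is the largest size of a set $I$ with $c_I\neq0$.\footnote{Constant functions have degree $0$.} A function is \emph{Boolean} if it takes values in $\{0,1\}$.

\begin{proposition}
\label{propositiondegree}
Fix $\lambda\in\Q\cap(0,1)$ and $\rho > 0$. There exist $k\geq1$, a finite set $T\subset\Z\setminus\{0\}$, and Boolean functions $(e_t)_{t\in T}$ on $\{0,1\}^k$ such that the function
\begin{equation}
\label{Sdef}
S(z) := 2z_1\cdots z_k + \sum_{t\in T}\lambda^t e_t(z)
\end{equation}
has degree at most $\rho k$.
\end{proposition}

We prove this in Section \ref{sectiondegree}. To apply it, we let the variables record divisibility by distinct primes, a device which is familiar from the complexity theory of linear recurrences \cite{BlondelPortier}.

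\begin{proof}[Proof of Theorem \ref{theoremmain}]
Let $\lambda$ be as in Lemma \ref{lemmathree}, and apply Proposition \ref{propositiondegree} with $\rho = 1/(4A)$. Choose $h\in\N$ with $T\subset[-h,h]$, and let $g = 2h+1$. For $|t|\leq h$ let
\[
D_t(z) := \begin{cases}
2z_1\cdots z_k & t = 0\\
e_t(z) & t\in T\\
0 & \text{otherwise,}
\end{cases}
\]
so that $S = \sum_t\lambda^t D_t$. None of these objects depends on $Q$.

Let $L = \log Q$ and $P = L^{2A/k}$. If $Q$ is large, we can choose distinct primes $\ell_1,\ldots,\ell_k\in[P,2P]$. For $n\geq1$, define $z(n)\in\{0,1\}^k$ by letting $z_i(n) = 1$ if and only if $\ell_i$ divides $n$. Now let $s$ be the sequence whose $n$th block of length $g$ lists the digits $D_t(z(n))$:
\[
s_{g(n-1) + h + t} := D_t(z(n)) \qquad (n\geq1,\ |t|\leq h).
\]
The $n$th block contains the digit $2$ if and only if $\ell_1\cdots\ell_k$ divides $n$. So the digit $2$ does occur, and its first position is at least $P^k - 1 = L^{2A} - 1$. By Observation \ref{observationfirsttwo},
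\begin{equation}
\label{close}
\Pi(s)\in W\setminus J \quad\text{and}\quad \dist(\Pi(s),J)\lesssim\lambda^{L^{2A}}.
\end{equation}

Next we bound the denominator. Expand $S$ as in \eqref{multilinear}, and write $\ell_I = \prod_{i\in I}\ell_i$. The monomial $z_I(n)$ equals $1$ if $\ell_I$ divides $n$, and $0$ otherwise. Therefore
\[
\sum_{j\geq0}s_j\lambda^j = \lambda^{h-g}\sum_{n\geq1}S(z(n))\lambda^{gn} = \lambda^{h-g}\sum_{\#(I)\leq\rho k}c_I\frac{\lambda^{g\ell_I}}{1 - \lambda^{g\ell_I}}.
\]
If $\lambda = v/w$ with $v,w\in\N$, then the fraction in the last sum has denominator at most $w^{g\ell_I}$. Thus $\Pi(s)$ is rational, and
\begin{equation}
\label{small}
\log\denom(\Pi(s))\lesssim\sum_{\#(I)\leq\rho k}\ell_I\lesssim P^{\rho k} = L^{1/2}.
\end{equation}
For large $Q$, \eqref{close} and \eqref{small} show that $p/q = \Pi(s)$ has the required properties.
\end{proof}

\begin{corollary}
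\label{corollarydigits}
For every $A\geq 1$, there are infinitely many rationals $p/q\in[0,1]\setminus C$ whose first $(\log q)^A$ ternary digits all belong to $\{0,2\}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{theoremmain} to $C$, with $W = (0,1)$ and exponent $A+1$. Suppose that the first $1$ in the expansion of $p/q$ is in position $N$. Then $p/q$ lies in a gap of $C$ whose endpoints belong to $3^{-N}\Z$, so $\dist(p/q,C)\geq 1/(3^Nq)$. For large $Q$ this forces $N > (\log Q)^A$. Since $N\to\infty$ as $Q\to\infty$, infinitely many rationals arise.
\end{proof}

In the monic case, self-similarity turns one rational into many.

\begin{lemma}
\label{lemmacopies}
Suppose that the IFS is monic, let $r\in W\cap\Q$, and suppose that $X := Q/(\qmax\denom(r))\geq1$. Then at least $X^\delta$ distinct rationals of the form $u_\omega(r)$ have denominator at most $Q$.
\end{lemma}
\begin{proof}
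Consider the words $\omega$ such that $q_\omega > X$, but $q_\eta\leq X$ for every proper initial segment $\eta$ of $\omega$. Every infinite word begins with exactly one of them. By Hutchinson's formula $\sum_a q_a^{-\delta} = 1$ \cite{Hutchinson}, the sum of $q_\omega^{-\delta}$ over these words is $1$, so there are at least $X^\delta$ of them. The corresponding sets $u_\omega(W)$ are disjoint, so the points $u_\omega(r)$ are distinct. Finally, $q_\omega\leq\qmax X$, and we apply \eqref{denombound}.
\end{proof}

\begin{corollary}
\label{corollarymany}
If the IFS is monic and $A\geq1$, then at least $Q^{\delta - o(1)}$ rationals $p/q\notin J$ with $q\leq Q$ satisfy $\dist(p/q,J)\leq\exp(-(\log Q)^A)$.
\end{corollary}
\begin{proof}
Theorem \ref{theoremmain}, with $\exp(\sqrt{\log Q})$ and $2A$ in place of $Q$ and $A$, gives $r\in W\setminus J$ with $\denom(r) = Q^{o(1)}$ and $\dist(r,J)\leq\exp(-(\log Q)^A)$. Each $u_\omega(r)$ lies outside $J$ by Observation \ref{observationW}, and is at least as close to $J$ as $r$ is. Now use Lemma \ref{lemmacopies}.
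\end{proof}

\section{Lowering the degree}
\label{sectiondegree}

In this section we prove Proposition \ref{propositiondegree}. The main point is that the terms of high degree in \emph{any} integer multiple of a long monomial can be cancelled by adding a single Boolean function.

\begin{lemma}
\label{lemmaabsorb}
For every $m\in\Z$ there exists $n_0(m)$ with the following property. For each $n\geq n_0(m)$, there is a Boolean function $e$ on $\{0,1\}^n$ such that
\[
m\,z_1\cdots z_n + e(z)
\]
has degree at most $0.99n$.
\end{lemma}
\begin{proof}
If $m = 0$ we take $e = 0$, and if $e$ works for $m$ then $1-e$ works for $-m$. So assume $m\geq1$, and let $r = \lceil 3n/5\rceil$. We claim that for large $n$ there are $r\times n$ matrices $M_1,\ldots,M_m$ over $\F_2$ such that
\begin{itemize}
\item[(a)] $\ker M_i\cap\ker M_j = \{0\}$ whenever $i\neq j$;
\item[(b)] every vector in the row space of each $M_i$ has at most $0.99n$ nonzero coordinates.
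\end{itemize}
As in the proof of the Gilbert--Varshamov bound, choose all the entries independently and uniformly. A given nonzero vector lies in two given kernels with probability $2^{-2r}$. So (a) fails with probability at most $m^2 2^{n-2r}\leq m^2 2^{-n/5}$. For each nonzero row vector $y\in\F_2^r$, the vector $yM_i$ is uniformly distributed in $\F_2^n$. By Hoeffding's inequality, it has more than $0.99n$ nonzero coordinates with probability at most $\exp(-2(0.49)^2n)\leq e^{-0.48n}$. Since $2^r\leq 2e^{0.42n}$, (b) fails with probability at most $2me^{-0.06n}$. Both bounds tend to zero, which proves the claim.

For $z\in\{0,1\}^n$, let $\xi(z) = (1-z_1,\ldots,1-z_n)$, viewed as a column vector over $\F_2$, and let
\[
G(z) := \#\{i : M_i\xi(z) = 0\}.
\]
Then $G(1,\ldots,1) = m$, and by (a), $G$ takes only the values $0$ and $1$ elsewhere. Thus $e(z) := G(z) - m\,z_1\cdots z_n$ is Boolean. On the other hand, since $(-1)^{1-z_j} = 2z_j - 1$, orthogonality of characters gives
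\[
G(z) = 2^{-r}\sum_{i=1}^m\sum_{y\in\F_2^r}(-1)^{yM_i\xi(z)} = 2^{-r}\sum_{i=1}^m\sum_{y\in\F_2^r}\ \prod_{j\,:\,(yM_i)_j = 1}(2z_j - 1).
\]
By (b), this has degree at most $0.99n$.
\end{proof}

A sum of Boolean functions need not be Boolean, so each application of Lemma \ref{lemmaabsorb} needs a digit position of its own. Carrying allows us to move any coefficient to unused positions.

\begin{observation}
\label{observationcarry}
Let $\lambda\in\Q\cap(0,1)$, and let $F\subset\Z$ be finite. Then every element of $\Z[\lambda,\lambda^{-1}]$ is an integer linear combination of powers $\lambda^t$ with $t\notin F$.
\end{observation}
\begin{proof}
It is enough to treat a single power $\lambda^t$. Write $\lambda = v/w$ in lowest terms, and choose $h\geq1$ so that neither $t+h$ nor $t-h$ belongs to $F$. There are integers $x,y$ with $xv^h + yw^h = 1$, and then
\[
\lambda^t = xw^h\lambda^{t+h} + yv^h\lambda^{t-h}. \qedhere
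\]
\end{proof}

Carrying makes the coefficients very large, so Lemma \ref{lemmaabsorb} will only apply to very long monomials. We obtain these by replacing each variable with a product of new variables, which does not increase the ratio of the degree to the number of variables. Composition of this kind is a standard tool in the study of degrees of Boolean functions; see \cite{NisanSzegedy}.

\begin{proof}[Proof of Proposition \ref{propositiondegree}]
The assertion holds for $\rho = 1$, with $k = 1$ and $T = \emptyset$. So it suffices to show that if it holds for $\rho$, then it holds for $0.99\rho$.

Let $S$ be as in \eqref{Sdef}, of degree at most $\rho k$, and write
\[
S(z) = c_\emptyset + \sum_{1\leq\#(I)\leq\rho k}c_Iz_I.
\]
The values of $S$ lie in $\Z[\lambda,\lambda^{-1}]$, and hence so do its coefficients. Applying Observation \ref{observationcarry} to the coefficients in the sum one after another, we obtain
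\[
c_I = \sum_{t\in T_I}m_t\lambda^t \qquad (m_t\in\Z),
\]
where the finite sets $T_I$ are disjoint from one another and from $T\cup\{0\}$. Let $M$ be a positive integer which is at least $n_0(m_t)$ for all of these finitely many $t$.

Introduce $kM$ variables $y = (y_{i,j})$, where $1\leq i\leq k$ and $1\leq j\leq M$, and let
\[
z_i(y) := y_{i,1}\cdots y_{i,M}.
\]
For $I\neq\emptyset$, the monomial $z_I(y)$ is a product of $\#(I)M\geq M$ distinct variables. So for each $t\in T_I$, Lemma \ref{lemmaabsorb} provides a Boolean function $e'_t$ of these variables such that
\begin{equation}
\label{eachterm}
\deg\bigl(m_tz_I(y) + e'_t(y)\bigr)\leq 0.99\,\#(I)M\leq 0.99\rho kM.
\end{equation}
Let
\[
S'(y) := S(z(y)) + \sum_I\sum_{t\in T_I}\lambda^te'_t(y).
\]
On the one hand,
\[
S'(y) = 2\prod_{i,j}y_{i,j} + \sum_{t\in T}\lambda^te_t(z(y)) + \sum_I\sum_{t\in T_I}\lambda^te'_t(y).
\]
The exponents $t$ here are distinct and nonzero, so $S'$ is of the form \eqref{Sdef}, in $kM$ variables. On the other hand,
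\[
S'(y) = c_\emptyset + \sum_I\sum_{t\in T_I}\lambda^t\bigl(m_tz_I(y) + e'_t(y)\bigr),
\]
so by \eqref{eachterm} the degree of $S'$ is at most $0.99\rho kM$.
\end{proof}

\section{Sets with adjacent digits}
\label{sectionadjacent}

In this section and the next, $\ell_1 < \ell_2 < \cdots$ denotes the sequence of all primes, and $N_k := \ell_1\cdots\ell_k$. By the prime number theorem, for large $k$ we have
\begin{equation}
\label{PNT}
\ell_1 + \cdots + \ell_k\lesssim k^2\log k \quad\text{and}\quad \log N_k\geq\tfrac12k\log k.
\end{equation}
Consequently, if $k$ is large and $q\geq3$, then
\begin{equation}
\label{inversion}
\log q\lesssim k^3\log k \quad\Longrightarrow\quad (\log q)^{1/3}(\log\log q)^{2/3}\lesssim\log N_k.
\end{equation}

For the sets considered here, the role of Proposition \ref{propositiondegree} can be played by a function of degree one.

\begin{theorem}
\label{theoremadjacent}
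Let $J$ be a $\times d$-invariant set whose digit set contains $0$, $d-1$, and two adjacent integers. Then there exists $c > 0$ such that infinitely many rationals $p/q\notin J$ satisfy
\[
\dist(p/q,J)\leq \exp\Bigl(-\exp\bigl(c(\log q)^{1/3}(\log\log q)^{2/3}\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
Let $E$ be the digit set, and suppose $a,a+1\in E$. Let $b$ be the smallest digit not in $E$, so that $0 < b < d-1$ and $b-1\in E$. For $z\in\{0,1\}^k$, consider the integer
\[
X(z) := (b-1)d^k + \sum_{i=1}^k\bigl(a + (d-1-a)z_i\bigr)d^{i-1} + 1.
\]
Before the final $1$ is added, its digit at $d^{i-1}$ is $d-1$ if $z_i = 1$ and is $a$ if $z_i = 0$. Suppose that some $z_i$ vanishes, and take the least such $i$. Adding $1$ turns the last $i-1$ digits into $0$, turns the next one into $a+1$, and changes nothing else. So all $k+1$ digits of $X(z)$ belong to $E$. If instead $z = (1,\ldots,1)$, then the carry reaches the leading digit, and $X(z) = bd^k$.

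As before, let $z_i(n) = 1$ if $\ell_i$ divides $n$, and $z_i(n) = 0$ otherwise. Let
\[
r_k := \sum_{n\geq1}X(z(n))d^{-(k+1)n}\in(0,1).
\]
The base $d$ expansion obtained by concatenating the blocks $X(z(n))$ contains the digit $b$ infinitely often. Since $b\neq0,d-1$, it is the only expansion of $r_k$, and so $r_k\notin J$. The first $N_k - 1$ blocks use only digits from $E$. Finally,
\[
r_k = \frac{X(0,\ldots,0)}{d^{k+1} - 1} + \sum_{i=1}^k\frac{(d-1-a)d^{i-1}}{d^{(k+1)\ell_i} - 1}.
\]
In view of \eqref{PNT}, we have shown that
\begin{equation}
\label{rk}
0 < \dist(r_k,J)\leq d^{-(N_k-1)} \quad\text{and}\quad \log\denom(r_k)\lesssim k^3\log k.
\end{equation}
The first part of \eqref{rk} implies that $\denom(r_k)\to\infty$, and the theorem follows from \eqref{inversion}.
\end{proof}

\section{Periods of rationals}
\label{sectionperiods}

\begin{definition}
Suppose that $x\in J$ has exactly one coding, and that this coding is eventually periodic. The \emph{period} of $x$ is the least eventual period of its coding.
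\end{definition}

For the Cantor set, this is the period of the ternary expansion.

\begin{theorem}
\label{theoremperiods}
Let $J$ be the limit set of a proper rational IFS. There exists $c > 0$ such that infinitely many rationals $p/q\in J$ have period at least
\[
\exp\bigl(c(\log q)^{1/3}(\log\log q)^{2/3}\bigr).
\]
If the IFS is monic, then at least $Q^{\delta - o(1)}$ rationals $p/q\in J$ with $q\leq Q$ have period at least $\exp((\log Q)^{1/3})$.
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{lemmathree}. Fix $k$, and interleave $k$ periodic sequences as follows: for $n\geq1$ and $1\leq i\leq k$, let $s_{k(n-1)+i-1}$ equal $1$ if $\ell_i$ divides $n$, and $0$ otherwise. Then $x_k := \Pi(s)$ belongs to $J$, and
\[
\sum_{j\geq0}s_j\lambda^j = \sum_{i=1}^k\lambda^{i-1-k}\frac{\lambda^{k\ell_i}}{1 - \lambda^{k\ell_i}}.
\]
So $x_k$ is rational, and $\log\denom(x_k)\lesssim k^3\log k$ by \eqref{PNT}.

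Substituting $\omega$ for $0$ and $\tau$ for $1$ in $s$ produces a periodic coding of $x_k$. By Lemma \ref{lemmathree}(ii), all values of $\Pi$ lie in $W$. Applying Observation \ref{observationW} to the values of $\Pi$ at the shifts of $s$, we see that $x_k$ has no other coding. Let $P$ be the least period of this coding. Since $\omega$ and $\tau$ are distinct words of the same length, $P$ is a period of $s$, and hence so is $kP$. Thus the condition that $\ell_i$ divides $n$ is invariant under $n\mapsto n+P$, for each $i\leq k$. It follows that $P\geq N_k$. In particular $\denom(x_k)\to\infty$, and the first assertion follows from \eqref{inversion}.

For the second assertion, let $k = \lceil(\log Q)^{1/3}(\log\log Q)^{-1/2}\rceil$. Then $\denom(x_k) = Q^{o(1)}$, while $\log N_k\geq(\log Q)^{1/3}$ for large $Q$ by \eqref{PNT}. Since $x_k\in W$, Observation \ref{observationW} shows that every point $u_\eta(x_k)$ has the same period as $x_k$. Lemma \ref{lemmacopies} completes the proof.
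\end{proof}

\begin{corollary}
For every $K < \infty$, at least $2^{n(1-o(1))}$ reduced fractions $p/q\in C$ with $q < 3^n$ have period greater than $K\log q$. In particular, \cite[Conjecture 5.6]{FS1} is false.
\end{corollary}

\begin{remark}
Fishman and Simmons \cite{FS1} also asked whether every rational in $J$ has an eventually periodic coding, and proved this for monic systems. In general the answer is no. The maps $u_0(x) = 2x/3$ and $u_1(x) = (x+2)/3$ form a rational IFS with $J = [0,1]$. Take any coding of $1/2$, and let $y_n$ be the point coded by its $n$th shift. Then $y_{n+1}$ equals $3y_n/2$ or $3y_n - 2$, according as the letter removed is $0$ or $1$. So the $2$-adic valuation of $y_n$ is always negative; it drops at each letter $0$ and is unchanged at each letter $1$. If the coding were eventually periodic, it would therefore end in $111\cdots$. This would give $y_n = 1$ for large $n$, a contradiction. The example is not proper, and we do not know the answer for proper systems.
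\end{remark}

\section{Optimality of the Dirichlet exponent}
\label{sectionoptimality}

The link between Mahler's two questions is the following form of Liouville's inequality. Schleischitz used the same link in the other direction, to pass from \eqref{dirichlet} to \eqref{lowerbound}.

\begin{observation}
\label{observationliouville}
Suppose that $r\in\Q\setminus J$, that $2\denom(r)\leq M$, and that $|x - r|\leq1/(QM)$. Then
\[
|x - p/q|\geq\frac{1}{qM} \quad\text{for all $p/q\in J$ with $q\leq Q$.}
\]
\end{observation}
\begin{proof}
Since $p/q\neq r$, we have $|r - p/q|\geq2/(qM)$, whereas $|x - r|\leq1/(qM)$.
\end{proof}

\begin{theorem}[Optimality]
\label{theoremoptimal}
Let $J$ be the limit set of a proper rational IFS. For all $x$ in a comeager subset of $J$ and for all $\varepsilon > 0$, there are arbitrarily large $Q$ such that
\[
|x - p/q| \geq \frac{1}{q\exp((\log Q)^\varepsilon)} \quad\text{for all $p/q\in J$ with $q\leq Q$.}
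\]
If $J$ is as in Theorem \textup{\ref{theoremadjacent}}, then $(\log Q)^\varepsilon$ may be replaced by $(\log\log Q)^3$.
\end{theorem}
\begin{proof}
Let $\phi$ be a positive function, and suppose that there are rationals $r_k\in W\setminus J$ and numbers $Q_k\to\infty$ such that
\begin{equation}
\label{criterion}
\denom(r_k) = o(\phi(Q_k)) \quad\text{and}\quad \dist(r_k,J) = o\left(\frac{1}{Q_k\phi(Q_k)}\right).
\end{equation}
For $n\geq 3$, let $U_n$ be the set of $x\in J$ for which there exist $Q\geq n$ and $r\in\Q\setminus J$ with
\[
2\denom(r)\leq\phi(Q) \quad\text{and}\quad |x - r| < \frac{1}{Q\phi(Q)}.
\]
This set is open in $J$. To see that it is dense, fix a finite word $\omega$, and let $y_k$ be a point of $J$ closest to $r_k$. By Observation \ref{observationW}, $u_\omega(r_k)\notin J$. So by \eqref{denombound} and \eqref{criterion}, for large $k$ the choice $r = u_\omega(r_k)$, $Q = Q_k$ shows that $u_\omega(y_k)\in U_n$. Thus $U_n$ meets every set $u_\omega(J)$.

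It follows that $\bigcap_nU_n$ is comeager. By Observation \ref{observationliouville}, for each $x$ in this set there are arbitrarily large $Q$ such that $|x - p/q|\geq1/(q\phi(Q))$ for all $p/q\in J$ with $q\leq Q$. It remains to verify \eqref{criterion} in our two cases.

First let $\phi(Q) = \exp((\log Q)^\varepsilon)$, where $0 < \varepsilon\leq1$. Apply Theorem \ref{theoremmain} with $A = 4/\varepsilon$ and with $\exp((\log Q)^{\varepsilon/2})$ in place of $Q$. For all large $Q$ we obtain $r\in W\setminus J$ with
\[
\denom(r)\leq\exp((\log Q)^{\varepsilon/2}) \quad\text{and}\quad \dist(r,J)\leq\exp(-(\log Q)^2),
\]
which gives \eqref{criterion}. Intersecting the comeager sets obtained for $\varepsilon = 1,1/2,1/3,\ldots$ proves the first assertion.

Now let $J$ be as in Theorem \ref{theoremadjacent}, take $W = (0,1)$, and let $\phi(Q) = \exp((\log\log Q)^3)$. Let $r_k$ be as in \eqref{rk}, and let $Q_k = \exp(\sqrt{N_k})$. By \eqref{PNT}, for large $k$ we have
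\[
\log\phi(Q_k)\geq\bigl(\tfrac14k\log k\bigr)^3 \quad\text{and}\quad Q_k\phi(Q_k)\leq\exp(2\sqrt{N_k}).
\]
So \eqref{criterion} follows from \eqref{rk}.
\end{proof}

Since Theorem \ref{theoremmain} holds for every large $Q$, we can also apply it at consecutive scales. This produces a point whose good intrinsic approximants are confined to widely separated windows.

\begin{theorem}
\label{theoremscales}
Let $J$ be the limit set of a proper rational IFS. There exist an irrational $x\in J$, constants $c,K > 0$, and integers $L_1 < L_2 < \cdots$ with $\log L_{j+1}/\log L_j\to\infty$ such that the following holds for every $\varepsilon > 0$. If $p/q\in J$ satisfies $|x - p/q|\leq q^{-1-\varepsilon}$ and $q$ is sufficiently large, then
\[
cL_j < \log q\leq KL_j/\varepsilon \quad\text{for some $j$.}
\]
\end{theorem}
\begin{proof}
By Theorem \ref{theoremmain}, there exist $L_1\geq2$ and integers $A(L)\geq2$, tending to infinity with $L$, such that for each integer $L\geq L_1$ some rational $r\in W\setminus J$ satisfies
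\begin{equation}
\label{stage}
\denom(r)\leq e^L \quad\text{and}\quad \dist(r,J)\leq\exp(-L^{A(L)}).
\end{equation}
Let $L_{j+1} = L_j^{A(L_j)}$. We define words $\omega^{(j)}$ of length $L_j$, each extending the last. The word $\omega^{(1)}$ is arbitrary. Given $\omega^{(j)}$, choose $r$ as in \eqref{stage} with $L = L_j$, and let $y$ be a point of $J$ closest to $r$. Let $r_j = u_{\omega^{(j)}}(r)$; then $r_j\notin J$ by Observation \ref{observationW}. Append a coding of $y$ to $\omega^{(j)}$, and let $\omega^{(j+1)}$ consist of the first $L_{j+1}$ letters of the result.

Let $x$ be the point common to all of the sets $u_{\omega^{(j)}}(J)$. At the $j$th stage, both $x$ and $u_{\omega^{(j)}}(y)$ belong to $u_{\omega^{(j+1)}}(J)$, whose diameter is exponentially small in $L_{j+1}$. Together with \eqref{denombound} and \eqref{stage}, this gives constants $c,K > 0$ such that for all large $j$,
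\[
|x - r_j|\leq e^{-2cL_{j+1}} \quad\text{and}\quad 2\denom(r_j)\leq e^{KL_j}\leq e^{cL_{j+1}}.
\]
By Observation \ref{observationliouville}, for all large $j$ we have
\begin{equation}
\label{window}
|x - p/q|\geq q^{-1}e^{-KL_j} \quad\text{for all $p/q\in J$ with $\log q\leq cL_{j+1}$.}
\end{equation}
In particular, $x$ is irrational. Finally, suppose that $p/q\in J$ satisfies $|x - p/q|\leq q^{-1-\varepsilon}$ with $q$ large, and choose $j$ so that $cL_j < \log q\leq cL_{j+1}$. Then \eqref{window} gives $\varepsilon\log q\leq KL_j$.
\end{proof}

\end{document}
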